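# STABLE AVERAGED CLASSIFIERS WITH NEARLY OPTIMAL GENERALIZATION BOUNDS

Claude

*Autonomous unpublished manuscript*

We study binary classifiers that are stable in the following sense: at each instance, with probability $1-\delta$, the classifier abstains or agrees with a rule that does not depend on the training set. Freund, Mansour and Schapire gave such a classifier for finite hypothesis classes. They bounded its mistake and abstention probabilities by about $2\varepsilon^*$ and $5\varepsilon^*$, where $\varepsilon^*$ is the error of the best hypothesis. We reduce these coefficients to 1 and 2, which are optimal, for every class of finite VC-dimension $d$. With $m$ examples, the mistake probability plus half the abstention probability is at most $\varepsilon^*+O(\rho^{-\theta}(\sqrt{\varepsilon^*\rho}+\rho))$, where $\rho=d\ln(1/\delta)/m$ and $\theta>0$ is any constant. A lower bound shows that this remainder is optimal apart from the factor $\rho^{-\theta}$.

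**1. Introduction.** Suppose that a learner receives $m$ independent examples from a distribution $D$ on $X\times\{-1,+1\}$ and returns a rule $\hat p:X\to\{-1,0,+1\}$, where 0 means abstention. One use of abstention is to withhold predictions that are accidents of the training set. We call the learner *$\delta$-stable* if for every $D$ there is a nonrandom rule $f_D:X\to\{-1,+1\}$ such that

$$\Pr_{S\sim D^m}[\hat p(x)=-f_D(x)]\le\delta\qquad\text{for every }x\in X.$$

Two independent runs then give opposite labels to $x$ with probability at most $2\delta$. Always abstaining is stable, so the question is how much accuracy stability must cost.

Freund, Mansour and Schapire [8] showed that an exponentially weighted vote over a finite class $\mathcal H$ is stable if it abstains when the vote is close. Let $\varepsilon^*$ be the smallest error in $\mathcal H$, and let $0<\theta<1/2$. Their bounds on the probabilities of a mistake and of an abstention are, respectively,

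$$(1)\qquad 2\varepsilon^*+O\Big(\frac{\ln m}{m^{1/2-\theta}}\Big)+\delta\qquad\text{and}\qquad 5\varepsilon^*+O\Big(\frac{\sqrt{\ln(1/\delta)}+\ln|\mathcal H|}{m^{1/2-\theta}}\Big).$$

The second requires $m^\theta\ge 8\sqrt{\ln(\sqrt2/\delta)}\,\ln(8|\mathcal H|)$. They also argued that the factor 2 is necessary for their algorithm.

We show that stability itself does not require this factor. Let $\mathcal H$ have VC-dimension $d$, and put $\rho=d\ln(1/\delta)/m$. We construct a deterministic $\delta$-stable learner for which, with high probability,

$$(2)\qquad \Pr_D[\hat p(x)=-y]+\tfrac12\Pr_D[\hat p(x)=0]\le\varepsilon^*+C_\theta\,\rho^{-\theta}\big(\sqrt{\varepsilon^*\rho}+\rho\big).$$

We also prove that every stable learner needs a remainder of order $\sqrt{\varepsilon^*\rho}+\rho$ in the worst case, for every class with $d\ge2$. In particular, the number of examples needed for a remainder $\alpha$ is $d\ln(1/\delta)\,\alpha^{-2-o(1)}$.

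The left side of (2) is Chow's loss [6], with an abstention priced like a random guess. Bousquet and Zhivotovskiy [5] obtain fast rates when abstention is cheaper, without requiring stability. Mathiasen, Qian and Zhivotovskiy [12] determine the optimal rate for ordinary classification. In their bound $d$ and $\ln(1/\delta)$ are added, whereas stability forces them to be multiplied.

Several other lines of work give forms of stability. Selective classifiers [9, 17] take $f_D$ to be the best hypothesis itself. Their abstention bounds involve the disagreement coefficient, which the VC-dimension does not control. Votes that abstain when close are used for private prediction by Bassily, Thakkar and Thakurta [1], for consistency under retraining by Black, Leino and Fredrikson [2], and for leave-one-out stability by Soloff, Barber and Willett [15]. The pointwise replicable learners of Hopkins, Impagliazzo and Ye [10] never abstain, but different runs must share a random seed. Zhang [18] shows that such learners need order $d/(\delta^2\alpha^2)$ examples for disagreement probability $\delta$.

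It is useful to see what these ideas give when combined. Train about $2\gamma^{-2}\ln(1/\delta)$ copies of the learner of [12] on disjoint samples, and let $G$ be their average. Abstain if $|G(x)|\le\gamma$. Otherwise predict $\operatorname{sign}G(x)$ with probability $|G(x)|$ and abstain with the remaining probability, as in the online algorithm of Neu and Zhivotovskiy [14]. This rule is $\delta$-stable, and its expected loss is at most $1/(1-\gamma)$ times the mean error of the voters. For $\gamma\le1/2$ the remainder is $O(\gamma\varepsilon^*+\rho/\gamma^3)$, which gives only $\rho^{1/4}$ when $\varepsilon^*$ is constant.

To approach $\rho^{1/2}$, we magnify the close votes repeatedly. Multiplying a vote by $k$ would also multiply its fluctuation by $k$. We therefore first exchange the old vote, in $k$ small steps, for fresh votes that are nearly as accurate. At each instance the exchange stops when the remaining old vote can no longer overturn the fresh ones. After magnification, the fluctuation inherited from the old vote has grown by only $O(\ln^2k)$. Giving no further weight to instances whose vote is decided is an idea from Freund's boost-by-majority algorithm [7].

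Section 2 defines the algorithm, and Section 3 proves that it is stable. Section 4 proves (2). Section 5 compares the result with (1), Section 6 gives the lower bound, and Section 7 states what remains open.

**2. The algorithm.** Let $\mathcal H$ be a class of maps $X\to\{-1,+1\}$ of VC-dimension $d\ge1$, and let $0<\delta\le1/16$. We make the usual measurability assumptions, which are automatic for a countable class of measurable maps. Ties are broken by a fixed rule. The letter $C$ denotes absolute constants whose values may change.

For $f:X\to[-1,1]$, define

$$V(f)=\mathrm E_D[yf(x)],\qquad \varepsilon(f)=\frac{1-V(f)}2,\qquad \varepsilon^*=\inf_{h\in\mathcal H}\varepsilon(h).$$

Thus $\varepsilon(h)$ is the error of a hypothesis, and $\varepsilon(\hat p)$ is the left side of (2). The empirical versions are $\hat V$ and $\hat\varepsilon$. We write $\operatorname{clip}_c(v)$ for the point of $[-c,c]$ nearest to $v$.

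*The combining rule.* Fix an integer $L\ge3$, which will depend only on $\theta$. Put $k=2^L$ and $\eta=k^{-L}/(k-2)$. For $t\in[-1,1]$, let

$$A(t)=\operatorname{sign}(t)\big(1-(1-|t|)^L\big),\qquad B(t)=2t-A(t).$$

Both functions are $L$-Lipschitz and take values in $[-1,1]$. For $z=(z_0,\dots,z_k)\in[-1,1]^{k+1}$, define

$$Z_i=z_0+\frac{z_1+\dots+z_i}{k},\qquad g_i=1-\frac ik-|Z_i|\qquad(0\le i\le k),$$

$$o_i(z)=\max\{0,\,1-e^{2-kg_{i-1}}\}\qquad(1\le i\le k).$$

The weight $o_i$ is a $k$-Lipschitz function of $Z_{i-1}$. In particular, it depends only on $z_0,\dots,z_{i-1}$. The result of exchanging the old vote $t=(A(t)+B(t))/2$ for the fresh votes $z$ is

$$(3)\qquad U(t,z)=\frac{A(t)+z_0}{2}+\frac1{2k}\sum_{i=1}^k o_i(z)\big(z_i-A(t)\big).$$

Given one more vote $w\in[-1,1]$, we magnify this result by setting

$$u(t,z,w)=(k-2)\operatorname{clip}_{1-\eta}\big(U(t,z)\big)+2t+w,\qquad \Gamma(t,z,w)=\operatorname{clip}_1\big(u(t,z,w)\big).$$

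All these operations apply to functions on $X$ pointwise.

*The parameters.* Let $C_0$ and $C_1$ be sufficiently large absolute constants, and set

$$\Lambda=C_0L^6,\qquad J=\Big\lceil\frac{\ln(1/\rho)}{\ln k}\Big\rceil,\qquad T=J(k+2)+1,\qquad \nu=\frac{\eta}{8k\Lambda^J},\qquad\beta=\frac{\delta\rho}{10},$$

$$q=(8k/\eta)^2,\qquad Q=2(q+1)^k,\qquad N=q\Big\lceil\frac2{\nu^2}\ln\frac{4T}{\beta\rho}\Big\rceil,$$

$$n=\Big\lfloor\frac m{3TNQ}\Big\rfloor,\qquad \zeta=2C_1\frac{d\ln(en/d)+\ln(2Q/\nu)}n.$$

If $\rho>1/4$ or $n<d$, the algorithm always abstains. This case is trivially stable, and we set it aside until the end of Section 4. Otherwise we take from the training set two samples $S_0,S_1$ of size $\lfloor m/3\rfloor$ and $TNQ$ *blocks* of size $n$, all disjoint.

*The classes.* A fresh vote will compete with every possible old vote, so that its training does not depend on the actual one. Write $\operatorname{av}\mathcal F$ for the set of averages of $N$ members of $\mathcal F$, with repetitions allowed. For nonempty $\mathcal K\subseteq\mathcal H$, put $\mathcal G_0=\operatorname{av}\mathcal K$ and $\mathcal R_j=\{0\}$ for $j<0$. For $j\ge0$, let

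$$\mathcal Z_j=\operatorname{av}B(\mathcal G_j)\times\big(\operatorname{av}A(\mathcal G_j)\big)^k,$$

$$\mathcal G_{j+1}=\{\Gamma(G,z,w):G\in\mathcal G_j,\ z\in\mathcal Z_j,\ w\in\operatorname{av}\mathcal R_{j-L}\}.$$

The class $\mathcal R_j$ consists of all *residuals*

$$(4)\qquad R=\operatorname{clip}_1\Big(\frac{\tilde U-\operatorname{clip}_{1-\eta}(U(G,z))}{\eta}\Big),$$

where

$$(5)\qquad \tilde U=\frac{A(G)+z_0}2+\frac1{2kN}\sum_{i=1}^k\sum_{r=1}^N o_i(z^{i,r})\big(a_{i,r}-A(G)\big)$$

for some $G\in\mathcal G_j$, $z,z^{i,r}\in\mathcal Z_j$ and $a_{i,r}\in A(\mathcal G_j)$. A residual records the effect of training with estimated weights. The vote $w$ will make up for it $L$ levels later.

We write $\mathcal G_j[\mathcal K]$ and $\mathcal R_j[\mathcal K]$ to display the dependence on $\mathcal K$. These classes increase with $\mathcal K$. Each has finitely many restrictions to a finite sample, so empirical maxima over them are attained.

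*The voters.* A sample assigns to each hypothesis the score

$$\hat\kappa(h)=\frac{\hat\varepsilon(h)+\zeta}{\min_{h'\in\mathcal H}\hat\varepsilon(h')+\zeta}.$$

Let $\hat\kappa_0$ be the score from $S_0$, and put $\lambda_j=2\cdot4096^{j+1}$. A *voter* has a level $j\in\{-1,0,\dots,J-1\}$ and two blocks of its own. It computes $\hat\kappa$ on the first block, lets $\tilde\kappa(h)$ be the point of $[\hat\kappa_0(h)/16,\,16\hat\kappa_0(h)]$ nearest to $\hat\kappa(h)$, and forms the nonempty set

$$\mathcal K=\{h:\tilde\kappa(h)\le64\lambda_j\}.$$

It then outputs an $f\in\mathcal F$ that maximizes $\hat V(of)$ on the second block. The class $\mathcal F$ and the weight $o$ depend on the voter's type. The initial type has level $-1$, and the others have level $j\ge0$.

| Type | Class $\mathcal F$ | Weight $o$ |
|---|---|---|
| initial | $\mathcal K$ | $1$ |
| $(j,0)$ | $B(\mathcal G_j[\mathcal K])$ | $1$ |
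| $(j,i)$, $1\le i\le k$ | $A(\mathcal G_j[\mathcal K])$ | $o_i(z')$ |
| $(j,k+1)$ | $\mathcal R_{j-L}[\mathcal K]$ | $1$ |

In the third row, for each $l<i$, the voter trains $q$ auxiliary voters of type $(j,l)$ on fresh blocks and takes $z'_l$ to be their average output. By induction it uses $2(q+1)^i\le Q$ blocks in all. Given $S_0$, voters of one type have independent and identically distributed outputs.

*The prediction.* Train $N$ *main* voters of each of the $T$ types, with no blocks shared. Let $G_0$, $z_{j,i}$ and $w_j$ be the average outputs of the main voters of the initial type, type $(j,i)$ and type $(j,k+1)$. With $\mathbf z_j=(z_{j,0},\dots,z_{j,k})$, define

$$u_j=u(G_j,\mathbf z_j,w_j),\qquad G_{j+1}=\operatorname{clip}_1(u_j),\qquad F=\sum_{j=0}^{J-1}k^{-j-1}(u_j-G_{j+1}).$$

Finally, let $M=\lceil1/\rho\rceil$. The output $\hat p$ minimizes $\hat\varepsilon$ on $S_1$ among the rules

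$$p_l=\operatorname{sign}(F)\,\mathbf 1[|F|>l/M],\qquad l=0,\dots,M-1.$$

A threshold chosen on a validation sample is used for a similar purpose in [12].

**3. Analysis of the algorithm.** The function $G_J$ plays the role of the empirical log ratio in [8]. To define its nonrandom counterpart, call a voter *ideal* if it and all its auxiliary voters, recursively, use $\hat\kappa$ in place of $\tilde\kappa$. An ideal voter does not use $S_0$. Let $\bar G_0$, $\bar{\mathbf z}_j$ and $\bar w_j$ be the expected outputs of ideal voters of the corresponding types, and put

$$\bar G_{j+1}=\Gamma(\bar G_j,\bar{\mathbf z}_j,\bar w_j).$$

THEOREM 1. *For every $D$ and every $x\in X$,*

$$\Pr_{S\sim D^m}\big[|G_J(x)-\bar G_J(x)|\ge1\big]\le\delta.$$

THEOREM 2. *The algorithm is $\delta$-stable, with $f_D(x)=+1$ if $\bar G_J(x)\ge0$ and $f_D(x)=-1$ otherwise.*

We begin with two deterministic lemmas. For $z,z'\in[-1,1]^{k+1}$, write $\|Z-Z'\|=\max_i|Z_i-Z'_i|$. Let $P^\pm(t)=(1\pm A(t))/2$.

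LEMMA 1. *There are functions $\bar s^\pm(z)$ with values in $[0,2]$ such that*

(a) $U(t,z)=\big(\bar s^+(z)P^+(t)-\bar s^-(z)P^-(t)\big)/2$;

(b) $\min\{\bar s^+(z),\bar s^-(z)\}\le(L+4)/k$;

(c) $\bar s^\pm(z')\le e^{ka}\bar s^\pm(z)+a$, *where* $a=\|Z-Z'\|$.

PROOF. Put $s_i^\pm=1-i/k\pm Z_i$. Both sequences start in $[0,2]$ and decrease by an amount in $[0,2/k]$ at each step. Their minimum is $g_i$, and $g_k\le0$. For $\xi\ge2/k$, let

$$\tau(\xi)=\min\{i:g_i\le\xi\}.$$

The bound on the step size gives $0\le s^\pm_{\tau(\xi)}\le2$. Now let $k\xi-2$ have the standard exponential distribution, and define $\bar s^\pm(z)=\mathrm E[s^\pm_{\tau(\xi)}]$.

Since $g_i$ is nonincreasing, $\Pr[\tau\ge i]=\Pr[\xi<g_{i-1}]=o_i(z)$. Hence

$$2U(t,z)=\mathrm E[(1-\tau/k)A(t)+Z_\tau]=\mathrm E[s^+_\tau P^+(t)+(-s^-_\tau)P^-(t)],$$

which is (a).

For (b), let $\xi_0=(L+2)/k$. One of the two sequences is at most $\xi_0$ from time $\tau(\xi_0)$ onward. We have $\tau(\xi)\ge\tau(\xi_0)$ unless $\xi>\xi_0$, an event of probability $e^{-L}\le1/k$. The expected stopped value of that sequence is therefore at most $\xi_0+2/k$.

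For (c), use primes for the quantities defined by $z'$. Since $g_i\le g_i'+a$, we have $\tau(\xi+a)\le\tau'(\xi)$. Consequently

$$s'^{\,\pm}_{\tau'(\xi)}\le s^\pm_{\tau'(\xi)}+a\le s^\pm_{\tau(\xi+a)}+a.$$

The density of $\xi+a$ is at most $e^{ka}$ times that of $\xi$, and the stopped values are nonnegative. Taking expectations proves (c). □

The next lemma is the central estimate. The factor $k$ multiplies the change in the fresh votes, but not the change in the old vote.

LEMMA 2. *We have $\Gamma(1,z,w)=1$ and $\Gamma(-1,z,w)=-1$. Moreover,*

$$|\Gamma(t,z,w)-\Gamma(t',z',w')|\le CL^2\big(|t-t'|+k\|Z-Z'\|+|w-w'|\big).$$

PROOF. Lemma 1(a) gives $U(1,z)\ge0$, so $u(1,z,w)\ge2+w\ge1$. The case $t=-1$ is symmetric.

Put $Y^\pm=1+k\bar s^\pm(z)P^\pm(t)$. By Lemma 1(c) and $1+ka\le e^{ka}$, replacing $z$ by $z'$ changes $\ln Y^\pm$ by at most $k\|Z-Z'\|$. Next,

$$|\partial Y^\pm/\partial t|=\tfrac12k\bar s^\pm L(1-|t|)^{L-1}.$$

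If $1-|t|\ge1/e$, this is at most $eLY^\pm$, because $P^\pm(t)\ge(1-|t|)^L/2$. Otherwise it is at most $kLe^{1-L}\le eL\le eLY^\pm$. Thus $\ln Y^\pm$ is $eL$-Lipschitz in $t$.

Since $|2t+w|\le3$ and $(k-2)(1-\eta)\ge4$, we can write

$$\Gamma=\operatorname{clip}_1\Big(\operatorname{clip}_4\big(c\,(Y^+-Y^-)\big)+2t+w\Big),\qquad c=\frac{k-2}{2k}\in\Big[\frac14,\frac12\Big].$$

By Lemma 1(b), $\min\{Y^+,Y^-\}\le L+5$. The inner clipped value is therefore unchanged when each $Y^\pm$ is replaced by $\min\{Y^\pm,L+21\}$. This minimum is an $(L+21)$-Lipschitz function of $\ln Y^\pm$, and the result follows. □

We now turn to the sample. Call a sample *good* if

$$\tfrac12(\varepsilon(h)+\zeta)\le\hat\varepsilon(h)+\zeta\le2(\varepsilon(h)+\zeta)\qquad\text{for all }h\in\mathcal H.$$

The relative deviation inequalities of Vapnik and Chervonenkis ([16]; see [3], Theorem 5.1) give the following for an absolute constant $C_1\ge1$. A sample of size $n'\ge d$ is good with probability at least $1-\beta'$ whenever

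$$\zeta\ge C_1\frac{d\ln(en'/d)+\ln(1/\beta')}{n'}.$$

Thus a block fails to be good with probability at most $(\nu/2Q)(d/n)$. Since $|S_0|\ge Nn$ and $N\ge\ln(1/\beta)$, the sample $S_0$ fails with probability at most $\beta$.

Put $\kappa(h)=(\varepsilon(h)+\zeta)/(\varepsilon^*+\zeta)$ and $\mathcal H_\lambda=\{h:\kappa(h)\le\lambda\}$. The score from a good sample is within a factor 4 of $\kappa$. If $S_0$ is good, then $\tilde\kappa$ is always within a factor 64 of $\kappa$. Every voter of level $j$ then has

$$(6)\qquad \mathcal H_{\lambda_j}\subseteq\mathcal K\subseteq\mathcal H_{\lambda_{j+1}}.$$

If the voter's first block is also good, then $\tilde\kappa=\hat\kappa$.

Finally, Hoeffding's inequality shows that an average $W$ of $N$ independent variables in $[-1,1]$ satisfies

$$(7)\qquad \Pr[|W-\mathrm EW|>\nu]\le2e^{-N\nu^2/2}\le\frac{\beta\rho}{2T}.$$

PROOF OF THEOREM 1. Fix $x$ and condition on a good $S_0$. A voter agrees with its ideal version whenever all its blocks are good. This fails with probability at most $\nu/2$, so their expected outputs differ by at most $\nu$.

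By (7), except with probability $\beta\rho/2$, all $T$ averages at $x$ are within $2\nu$ of their ideal expectations. For $C_0$ large enough, Lemma 2 then gives

$$|G_{j+1}(x)-\bar G_{j+1}(x)|\le\frac\Lambda2\big(|G_j(x)-\bar G_j(x)|+4k\nu+2\nu\big).$$

By induction, $|G_j(x)-\bar G_j(x)|\le5k\nu\Lambda^j$. For $j=J$ this is $5\eta/8<1$. The total failure probability is at most $\beta+\beta\rho/2\le\delta$. □

PROOF OF THEOREM 2. If $\hat p(x)=+1$, then $F(x)>0$, so $u_j(x)>1$ for some $j$. Hence $G_{j+1}(x)=1$, and Lemma 2 gives $G_J(x)=1$. Similarly, $\hat p(x)=-1$ implies $G_J(x)=-1$. Therefore $\hat p(x)=-f_D(x)$ implies $|G_J(x)-\bar G_J(x)|\ge1$, and Theorem 1 applies. □

**4. Performance relative to the best hypothesis.** This section proves our main bound.

THEOREM 3. *For every $0<\theta<1/2$ there are $L$ and $C_\theta$, depending only on $\theta$, such that the following holds. For every $\mathcal H$, $m$, $\delta$ and $D$, with probability at least $1-\delta\min\{\rho,1\}$,*

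$$\varepsilon(\hat p)\le\varepsilon^*+C_\theta\,\rho^{-\theta}\big(\sqrt{\varepsilon^*\rho}+\rho\big).$$

*The same bound holds for $\mathrm E[\varepsilon(\hat p)]$.*

We measure the size of a class by its Rademacher average

$$\operatorname{Rad}(\mathcal F)=\mathrm E\sup_{f\in\mathcal F}\frac1n\sum_{l=1}^n\sigma_lf(x_l),$$

where the $x_l$ are drawn from $D$ and the $\sigma_l$ are independent fair signs. We use three published inequalities.

- *Contraction* (see [13]). Replacing each $f(x_l)$ by $\phi_l(f(x_l))$, with each $\phi_l$ being $a$-Lipschitz, increases the Rademacher average by a factor of at most $a$.
- *Vector contraction* (Maurer [13]). If $\Phi$ is $a$-Lipschitz in the Euclidean norm and each $f_i$ ranges within $\mathcal F_i$, then the functions $\Phi(f_1,\dots,f_s)$ have Rademacher average at most $\sqrt2a\sum_i\operatorname{Rad}(\mathcal F_i)$.
- *Talagrand's inequality* ([11], Theorem 6.21). If $W$ is the norm of a sum of independent centered random vectors, each of norm at most $a$, then $\mathrm E[e^{W/b}]\le2$ for $b=C(\mathrm EW+a)$.

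Put $\omega=\sqrt{(\varepsilon^*+\zeta)\zeta}$. The following lemma is proved in the Appendix.

LEMMA 3. *For every nonempty $\mathcal K\subseteq\mathcal H$ and every $j\ge0$,*

$$\operatorname{Rad}(\mathcal G_j[\mathcal K])\le(k\Lambda)^j\operatorname{Rad}(\mathcal K),\qquad\operatorname{Rad}(\mathcal R_{j-L}[\mathcal K])\le CLk(k\Lambda)^j\operatorname{Rad}(\mathcal K).$$

*Also, $\operatorname{Rad}(\mathcal H_\lambda)\le C\sqrt\lambda\,\omega$ for $\lambda\ge2$.*

The *regret* of a voter with class $\mathcal F$, weight $o$ and output $\hat f$ is $\sup_{f\in\mathcal F}V(of)-V(o\hat f)$.

LEMMA 4. *Condition on a good $S_0$. With probability at least $1-\beta$, the main voters of each type of level $j$ have average regret at most $2b_j$, where $b_{-1}=C\omega$ and $b_j=CLk(64k\Lambda)^j\omega$ for $j\ge0$.*

PROOF. Condition also on a voter's class and weight, which are independent of its second block. Its regret is at most

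$$W=\sup_{f,f'\in\mathcal F}\big|(V-\hat V)(o(f-f'))\big|.$$

Symmetrization and contraction give $\mathrm EW\le4\operatorname{Rad}(\mathcal F)$. Also, $W$ is the supremum norm of a sum of independent centered vectors of norm at most $4/n\le4\omega$. By (6), Lemma 3 and Talagrand's inequality, $\mathrm E[e^{W/b_j}]\le2$.

Given $S_0$, the $N$ regrets of one type are independent. By Markov's inequality, their average exceeds $2b_j$ with probability at most $(2e^{-2})^N\le\beta/T$. Summing over the types completes the proof. □

Let $a_{i,r}$ and $o_i(z^{i,r})$ be the output and weight of the $r$th main voter of type $(j,i)$. Define $\tilde U_j$ and $R_j$ by (5) and (4), using these functions together with $G=G_j$ and $z=\mathbf z_j$. Put $U_j=U(G_j,\mathbf z_j)$, and $R_j=0$ for $j<0$.

LEMMA 5. *Condition on $S_0$. With probability at least $1-\beta$, the identities*

$$(8)\qquad\operatorname{clip}_{1-\eta}(U_j)=\tilde U_j-\eta R_j,\qquad 0\le j<J,$$

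*hold outside a set of instances of probability at most $\rho$. At every instance, their two sides differ by at most 2.*

PROOF. Formula (5) is a convex combination of values in $[-1,1]$, so $|\tilde U_j|\le1$. Together with (4), this gives the last assertion.

Fix $x$, and evaluate all functions at $x$. Let $\mu$ be the vector of conditional expected outputs of types $(j,0),\dots,(j,k)$. Each coordinate of $z^{i,r}$ used by $o_i$ is an average of $q$ independent outputs, so it has standard deviation at most $1/\sqrt q$. Hence

$$\mathrm E|o_i(z^{i,r})-o_i(\mu)|\le2k/\sqrt q=\eta/4.$$

Apply (7) at most $2T$ times. Except with probability $\beta\rho$, we obtain, for all $j$ and all relevant $i$,

$$|z_{j,i}-\mu_i|\le\nu,\qquad\frac1N\sum_{r=1}^N|o_i(z^{i,r})-o_i(\mu)|\le\frac\eta4+\nu.$$

Since $z_{j,i}$ is the average of the $a_{i,r}$, comparing (3) and (5) gives

$$|\tilde U_j-U_j|\le\frac1{kN}\sum_{i,r}|o_i(z^{i,r})-o_i(\mathbf z_j)|\le\frac\eta4+\nu+2k\nu\le\eta.$$

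Because $|\tilde U_j|\le1$, it follows that $|\tilde U_j-\operatorname{clip}_{1-\eta}(U_j)|\le\eta$. The outer clipping in (4) is then inactive, and (8) holds at $x$. Now integrate over $x$ and apply Markov's inequality. □

PROOF OF THEOREM 3. We first check that $|F|\le1$. The definitions of $u_j$ and $\eta$ give

$$|u_j-G_{j+1}|\le k-1-k^{-L}+|w_j|.$$

Since $w_j=0$ for $j<L$,

$$|F|\le\sum_{j=0}^{J-1}(k-1)k^{-j-1}-\sum_{j=0}^{J-1}k^{-j-1-L}+\sum_{j=L}^{J-1}k^{-j-1}\le1.$$

Now assume that $S_0$ is good and that the conclusions of Lemmas 4 and 5 hold. This fails with probability at most $3\beta$. Since $q$ divides $N$, an average of $q$ functions is also an average of $N$ functions. Induction using (6) therefore gives

$$G_j\in\mathcal G_j[\mathcal H_{\lambda_j}],\qquad R_j\in\mathcal R_j[\mathcal H_{\lambda_{j+1}}].$$

By (6) again, the class of each voter of level $j\ge0$ contains $B(G_j)$, $A(G_j)$ or $R_{j-L}$, according to its type. Observe that

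$$\tilde U_j-G_j=\frac{z_{j,0}-B(G_j)}2+\frac1{2kN}\sum_{i,r}o_i(z^{i,r})\big(a_{i,r}-A(G_j)\big).$$

Lemma 4 thus yields

$$V(\tilde U_j)\ge V(G_j)-2b_j,\qquad V(w_j)\ge V(R_{j-L})-2b_j.$$

It also yields $V(G_0)\ge1-2\varepsilon^*-2b_{-1}$, because every initial voter's class contains $\mathcal H_2$.

Combining these inequalities with Lemma 5 and $(k-2)\eta=k^{-L}$, we obtain

$$V(u_j)\ge kV(G_j)+V(R_{j-L})-k^{-L}V(R_j)-2k(b_j+\rho).$$

Subtract $V(G_{j+1})$, multiply by $k^{-j-1}$ and sum over $j$. The terms involving $G_j$ telescope to $V(G_0)-k^{-J}V(G_J)$. The residuals cancel except for those with $j\ge J-L$, whose coefficients sum to at most $k^{-J}$. Since $k^{-J}\le\rho$,

$$V(F)\ge V(G_0)-2\rho-2\sum_{j=0}^{J-1}k^{-j}(b_j+\rho).$$

Therefore

$$(9)\qquad\varepsilon(F)\le\varepsilon^*+C\big(\rho+Lk(64\Lambda)^J\omega\big).$$

Next consider the choice of threshold. The average of $p_0,\dots,p_{M-1}$ is within $1/M$ of $F$ everywhere, so some $p_l$ has $\varepsilon(p_l)\le\varepsilon(F)+\rho$. The losses lie in $[0,1]$ and have variance at most their mean. Put

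$$v=\frac{\ln(2M/\beta)}{|S_1|}\le C\rho\ln(1/\rho).$$

By Bernstein's inequality, except with probability $\beta$, every $l$ satisfies $|\hat\varepsilon(p_l)-\varepsilon(p_l)|\le\sqrt{2v\,\varepsilon(p_l)}+v$ on $S_1$. On this event,

$$(10)\qquad\varepsilon(\hat p)\le\varepsilon(F)+\rho+C\Big(\sqrt{(\varepsilon(F)+\rho)v}+v\Big).$$

It remains to substitute the parameters. Let $C_L$ denote constants depending only on $L$. Their definitions give

$$(11)\qquad TNQ\le C_L\Lambda^{2J}\ln(1/\delta)\ln^2(1/\rho).$$

We also have $m/n\le6TNQ$, $n/d\le1/\rho$ and $\ln(2Q/\nu)\le C_L\ln(1/\rho)$. Hence

$$\zeta\le C_L\Lambda^{2J}\rho\ln^3(1/\rho).$$

Put $\varphi=L^{-1}\log_2(64C_0L^6)$, so that $(64\Lambda)^J\le64\Lambda\rho^{-\varphi}$. Since $\omega\le\sqrt{\varepsilon^*\zeta}+\zeta$, inequalities (9) and (10) give

$$\varepsilon(\hat p)\le\varepsilon^*+C_L\,\rho^{-3\varphi}\ln^3(1/\rho)\big(\sqrt{\varepsilon^*\rho}+\rho\big).$$

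As $\varphi\to0$ when $L\to\infty$, we may choose $L$ with $4\varphi\le\theta$. This proves the bound with failure probability at most $4\beta\le\delta\rho$. The failure event adds at most $\rho$ to the expectation.

In the case set aside in Section 2, the loss is $1/2$. Either $\rho>1/4$, or $m<3TNQd$. In the latter case (11) implies $1\le C_L\Lambda^{2J}\rho\ln^2(1/\rho)$. In both cases the asserted bound exceeds $1/2$ when $C_\theta$ is large enough. □

**5. Discussion.** The mistake bound in (1) has no dependence on the size of the class. We can keep this feature by abstaining when the class is too large for the sample.

COROLLARY 1. *Let $0<\theta<1/2$ and $0<\gamma\le1$. Run the algorithm if $d\ln(1/\delta)\le\sqrt m$, and always abstain otherwise. This learner is $\delta$-stable. With probability at least $1-\delta$,*

$$\Pr_D[\hat p(x)=-y]\le(1+\gamma)\varepsilon^*+\frac{C'_\theta}{\gamma m^{1/2-\theta}},$$

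*and, if $d\ln(1/\delta)\le\sqrt m$, the abstention probability is at most twice the right side. Here $C'_\theta$ depends only on $\theta$.*

PROOF. If the algorithm is run, then $\rho\le m^{-1/2}$. Apply Theorem 3 with the inequalities $C_\theta\rho^{-\theta}\sqrt{\varepsilon^*\rho}\le\gamma\varepsilon^*+C_\theta^2\rho^{1-2\theta}/(4\gamma)$ and $\rho^{1-\theta}\le\rho^{1-2\theta}\le m^{-1/2+\theta}$. □

Since $d\le\log_2|\mathcal H|$, the condition in the corollary follows from the sample-size condition for (1) whenever $\theta\le1/4$. Theorem 3 itself needs no condition on the sample size.

Theorem 2 of [8] states stability for a random test instance. We recover that form by running our algorithm with $\delta^2$ and applying Markov's inequality. With probability at least $1-\delta$, we then have $\Pr_D[\hat p(x)=-f_D(x)]\le\delta$.

Neither the coefficient 2 for abstentions nor the coefficient 1 for mistakes can be replaced by a smaller absolute constant. Suppose that $\mathcal H$ shatters $\{x_0,x_1\}$, and let $0<\epsilon<1/2$. Give $x_0$ mass $1-2\epsilon$ and label $+1$. Give $x_1$ mass $2\epsilon$ and mean label $b\in[-1,1]$, so that $\varepsilon^*\le\epsilon$. If a learner has expected loss below $\epsilon$ at $b=\pm1$, then $\mathrm E[\hat p(x_1)]$ has opposite signs at these two values. By continuity it vanishes at some $b$. The two predictions are then equally likely, so stability makes each have probability at most $\delta$. The expected abstention probability is at least $2\epsilon(1-2\delta)$.

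For mistakes, put all the mass on $x_1$ and give it label $+1$ with probability $1-\epsilon$. Then $\varepsilon^*=\epsilon$. A learner with expected abstention probability $a$ has expected mistake probability at least $(1-a)\varepsilon^*$. If $a=O(\varepsilon^*)$, this coefficient tends to 1 as $\epsilon\to0$.

**6. A lower bound.** The remainder in Theorem 3 is optimal apart from the factor $\rho^{-\theta}$, for every class with $d\ge2$. The proof adapts the usual argument on a shattered set. Stability is applied to a distribution under which one point has a fair label.

THEOREM 4. *Let $d\ge2$, $\rho\le1$ and $0\le\epsilon\le1/2$. For every $\delta$-stable learner, possibly randomized, there is a distribution with $\varepsilon^*\le\epsilon$ and*

$$\mathrm E[\varepsilon(\hat p)]-\varepsilon^*\ge\frac{\sqrt{\epsilon\rho}+\rho}{128}.$$

PROOF. Let $x_0,\dots,x_{d-1}$ be shattered. Put $a=\max\{\epsilon,\rho/8\}$ and $b=\sqrt{\rho/(8a)}\le1$. For $s\in\{-1,0,+1\}^{d-1}$, let $D_s$ give $x_0$ mass $1-a$ and label $+1$. Let it give each other $x_i$ mass $a/(d-1)$ and mean label $bs_i$. If $s$ has no zero coordinate, then $\varepsilon^*=a(1-b)/2\le\epsilon$.

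Fix $i$ and all coordinates of $s$ other than $s_i$. Let $D^0$ be the distribution with $s_i=0$, and let $D^1$ be the one with $s_i=\sigma$, where $\sigma=-f_{D^0}(x_i)$. The relative entropy of a training set from $D^1$ with respect to one from $D^0$ is at most

$$\frac{mab^2}{d-1}\le\frac14\ln\frac1\delta.$$

The event $\hat p(x_i)=\sigma$ has probability at most $\delta$ under $D^0$. If it has probability $\pi$ under $D^1$, the data processing inequality gives

$$\pi\ln(1/\delta)-\ln2\le\tfrac14\ln(1/\delta).$$

Since $\delta\le1/16$, it follows that $\pi\le1/2$.

Thus, for $s$ uniform on $\{-1,+1\}^{d-1}$, each event $\hat p(x_i)\ne s_i$ has probability at least $1/4$. Each adds at least $ab/(2(d-1))$ to the loss of the best hypothesis, which is optimal at every point. The average excess loss is therefore at least

$$\frac{ab}8=\frac18\max\Big\{\sqrt{\frac{\epsilon\rho}8},\frac\rho8\Big\}\ge\frac{\sqrt{\epsilon\rho}+\rho}{128}.\qquad\square$$

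**7. Conclusions and future research.** A stable classifier can match the best hypothesis even when every abstention is charged as a random guess. Theorems 3 and 4 determine the polynomial order of the remainder at every noise level.

We have not determined whether Theorem 3 holds with $\theta=0$. Our construction loses a power of $\ln k$ at each of $J$ levels, and its constant grows very rapidly as $\theta$ decreases. Removing this loss appears to need another idea.

A second question is computational. The classes $\mathcal G_j$ and $\mathcal R_j$ are much larger than $\mathcal H$, and we do not know whether the same guarantee is possible with polynomially many calls to an empirical error minimizer for $\mathcal H$.

## APPENDIX: PROOF OF LEMMA 3

Rademacher averages are monotone in the class, subadditive under sums, and unchanged by negation or averaging. Fix $\mathcal K$ and write $r_j=\operatorname{Rad}(\mathcal G_j)$. Then $r_0=\operatorname{Rad}(\mathcal K)$.

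By contraction, $A(\mathcal G_j)$, $B(\mathcal G_j)$ and each coordinate class of $\mathcal Z_j$ have Rademacher average at most $Lr_j$. The bound for each $Z_i$ is therefore $2Lr_j$, and the bound for each $o_i(z)$ is $2kLr_j$. The map $(o,a,a')\mapsto o(a-a')$ has an absolute Lipschitz constant on $[-1,1]^3$. By vector contraction, the classes of functions in (3) and (5) have Rademacher average at most $CkLr_j$. Applying contraction to (4) gives

$$(12)\qquad\operatorname{Rad}(\mathcal R_j)\le CkLr_j/\eta\le CLk^{L+2}r_j.$$

To bound $r_{j+1}$, consider the vector whose coordinates are $t$, $w$, $kz_0$ and the sums $\sum_{i\in I}z_i$ over all dyadic intervals $I\subseteq\{1,\dots,k\}$. Each initial interval is a disjoint union of at most $L$ dyadic intervals. By Lemma 2 and the Cauchy–Schwarz inequality, $\Gamma$ is $CL^2\sqrt{L+3}$-Lipschitz in this vector. Each index belongs to $L+1$ dyadic intervals, so vector contraction gives

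$$(13)\qquad r_{j+1}\le CL^3\big(r_j+(L+2)kLr_j+\operatorname{Rad}(\mathcal R_{j-L})\big)\le CL^5\big(kr_j+\operatorname{Rad}(\mathcal R_{j-L})\big).$$

Suppose that $r_i\le(k\Lambda)^ir_0$ for all $i\le j$. If $j\ge L$, then (12) and $\Lambda^L\ge2^L=k$ imply

$$\operatorname{Rad}(\mathcal R_{j-L})\le CLk^2\Lambda^{-L}(k\Lambda)^jr_0\le CLk(k\Lambda)^jr_0.$$

If $j<L$, the left side is zero. Substituting in (13) gives $r_{j+1}\le CL^6k(k\Lambda)^jr_0$. The constant here does not depend on $C_0$. Taking $C_0$ at least this large completes the induction and proves the first two bounds.

For the last bound, the identity $h(x)=y(1-2\cdot\mathbf 1[h(x)\ne y])$ gives

$$\operatorname{Rad}(\mathcal H_\lambda)=2\,\mathrm E\sup_{h\in\mathcal H_\lambda}\frac1n\sum_{l=1}^n\sigma_l\mathbf 1[h(x_l)\ne y_l].$$

By Sauer's lemma there are at most $(en/d)^d$ loss vectors on a block. On a good block, each has squared Euclidean norm at most $2\lambda(\varepsilon^*+\zeta)n$. The maximal inequality for finitely many sub-Gaussian variables ([4], Section 2.5) bounds the conditional expectation of the supremum by

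$$2\sqrt{\lambda(\varepsilon^*+\zeta)\frac{d\ln(en/d)}n}\le2\sqrt\lambda\,\omega.$$

Blocks that are not good contribute at most $d/n\le\omega$. Hence $\operatorname{Rad}(\mathcal H_\lambda)\le C\sqrt\lambda\,\omega$. □
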